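\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Cross Kerr Gate of Arbitrarily High Fidelity from One Artificial Atom and Passive Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that a single three-level artificial atom, placed behind static linear filters, can give two propagating photons of the same shape any conditional phase, including 180 degrees, with arbitrarily small error. The filters have a power-law band edge whose exponent sets the phase. We solve the scattering problem in closed form and give parameters for which the controlled-Z fidelity exceeds 99.99\%. For filters made of $M$ linear resonators, we prove that the error can be made to fall as $\exp(-c\sqrt{M})$, faster than any power of $M$.
\end{abstract}

\maketitle

A deterministic gate between flying qubits requires one photon to shift the phase of another without otherwise disturbing it. The cross Kerr effect is a natural candidate, and superconducting circuits make it very strong. With a transmon in an open transmission line, Hoi \emph{et al.} measured an average shift of 11 degrees per photon, later raised to 20 degrees \cite{Hoi}. A controlled-Z gate needs 180 degrees. The main obstacle is that a strong local nonlinearity also entangles the frequencies of the photons \cite{Shapiro,Gea,Xu}.

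For Gaussian pulses, passive gates reach a fidelity of 84\% with bare two-level emitters \cite{Nysteen}, and about 60\% with the emitter-cavity systems of Ref.~\cite{Duda}. Time-dependent control avoids the obstacle \cite{Hacker,Heuck,Reuer}. A recent proposal, for instance, reaches 99.2\% by alternating phase modulation with 17 scatterings from one emitter \cite{Pettersson}. Arrays of nonlinear sites avoid it passively \cite{Brod,Schrinski,Levy}. In Ref.~\cite{Brod}, the error with $N$ sites falls roughly as $N^{-1.6}$, and 99.9\% takes about 50 sites.

Two earlier works are closest to ours. Alushi \emph{et al.} showed that unit fidelity is possible in principle for emitters that couple quadratically to the field and are transparent to single photons \cite{Alushi}. Tian and Chen kept the ordinary dipole coupling, and found numerically that a two-level emitter attached to a few cavities gives a 180 degree shift with a fidelity of about 99\% \cite{Tian}. To our knowledge, it has remained open whether one dipole-coupled atom in a static environment has an error floor for photons of equal shape. In this letter, we prove that it has none, for any phase. We first give an explicit design and bound its error. We then show that an error $\epsilon$ requires only $O(\log^2(1/\epsilon))$ linear resonators. Both results hold for the ladder atom of Ref.~\cite{Hoi} and for a two-level atom.

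Our atom has levels $|0\rangle$, $|1\rangle$ and $|2\rangle$. As in Ref.~\cite{Hoi}, a probe addresses the 0-1 transition and a control addresses the 1-2 transition. We set $\hbar=1$, neglect loss and dephasing, and make the rotating-wave approximation. Each photon is reflected from its own one-port network of coupled modes. The two networks are identical apart from their carrier frequencies, $\omega_p$ and $\omega_c$, and each has one distinguished mode. For the probe, this mode is the 0-1 transition itself, which behaves linearly when there is only one probe photon. For the control, it is a resonator $b$. The networks are linked only by
\begin{equation}
H_{\rm int}=g\left(|2\rangle\langle1|\,b+b^\dagger|1\rangle\langle2|\right),
\end{equation}
and the level $|2\rangle$ has energy $\omega_p+\omega_c+\Delta$. Let $u(x)$ be the amplitude on the distinguished mode of the delta-normalized one-photon scattering state with detuning $x$ from the carrier. Our networks have no bound states, so $\int|u|^2dx=1$.

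A lone photon does not feel $H_{\rm int}$. We therefore write two-photon scattering as a unitary operator $S$, followed by the independent linear reflection of each photon. For an input $\psi(x,y)=f(x)f(y)$ and a target phase $\varphi=2\pi\alpha$, with $0<\alpha<1$, we define the error
\begin{equation}
\epsilon=\|S\psi-e^{i\varphi}\psi\|^2 .
\end{equation}
It counts both a wrong phase and any spectral entanglement. As in Refs.~\cite{Brod,Pettersson}, the ideal output is built from the linearly reflected wave packets. Put $\zeta=e^{-i\varphi}\langle\psi|S|\psi\rangle$, so that ${\rm Re}\,\zeta=1-\epsilon/2$. A two-qubit state in which both photons are present with probability $p$ has fidelity $|1-p(1-\zeta)|^2\ge1-p\epsilon$. The mean of $p$ over all states is $1/4$. Hence the worst-case fidelity is at least $1-\epsilon$, and the average fidelity obeys $F\ge1-\epsilon/4$.

The operator $S$ can be found exactly, because a single level $|2\rangle$ is coupled to a continuum \cite{Friedrichs}, with matrix element $g\,u(x)u(y)$. The total detuning $E=x+y$ is conserved. At fixed $E$ we regard $\psi_E(x)=\psi(x,E-x)$ as a vector in $L^2(dx)$, and define
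\begin{align}
\chi_E(x)&=u^*(x)u^*(E-x),\nonumber\\
K(E)&=\|\chi_E\|^2=(|u|^2*|u|^2)(E),\\
G(E)&=\int\frac{K(E')\,dE'}{E-E'+i0},\nonumber
\end{align}
where $*$ between functions denotes convolution. The self-energy of $|2\rangle$ is $g^2G$, so the Born series for the $T$ matrix sums to $g^2|\chi_E\rangle\langle\chi_E|/(E-\Delta-g^2G)$. This gives
\begin{equation}
S_E=1-2\pi i\,\frac{|\chi_E\rangle\langle\chi_E|}{D(E)},\qquad
D=\frac{E-\Delta}{g^2}-G .
\label{S}
\end{equation}
Since ${\rm Im}\,D=\pi K$, we have
\begin{equation}
S_E\chi_E=e^{i\theta(E)}\chi_E,\qquad e^{i\theta}=D^*/D .
\label{theta}
\end{equation}
Every vector orthogonal to $\chi_E$ is unchanged, so no such device can shift the phase of all wave packets, in agreement with Ref.~\cite{Xu}. A gate for one wave packet needs two things: $\psi_E$ must be parallel to $\chi_E$ at every $E$, and $\theta$ must not depend on $E$.

Mode matching of the first kind also underlies Ref.~\cite{Alushi}. Here it can be achieved exactly with unentangled photons. Suppose that $u$ vanishes for $x<0$, and take
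\begin{equation}
f(x)\propto u^*(x)\,e^{-\tau x},\qquad \tau\ge0 .
\label{f}
\end{equation}
Then $\psi_E\propto e^{-\tau E}\chi_E$ for all $E$. For $\tau=0$, this is the familiar time-reversed emission profile \cite{Stobinska}. Increasing $\tau$ pushes both photons toward the band edge at no cost in mode matching. It is therefore enough for $\theta$ to be constant near the edge.

A power-law edge achieves this. We measure frequencies in units of a filter bandwidth $\Lambda$, write $\rho_s(x)=x^{s-1}e^{-x}/\Gamma(s)$ for $x>0$ and zero otherwise, and choose
\begin{equation}
u=\sqrt{\rho_s}.
\label{u}
\end{equation}
This is the response at the end site, $n=0$, of a coupled-resonator waveguide with detunings $2n+s$ and hoppings $\sqrt{(n+1)(n+s)}$, which are the recurrence coefficients of the Laguerre polynomials \cite{Chin}. We replace it by a finite circuit below. Convolution gives $K=\rho_{2s}$. With $\beta=1+2\tau$, the normalized photon is $f=\beta^{s/2}ue^{-\tau x}$, and Eq.~(\ref{theta}) yields
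\begin{equation}
\epsilon=\int_0^\infty\! w\,|e^{i\theta}-e^{i\varphi}|^2dE,\quad
w=\beta^{2s}e^{-2\tau E}K .
\label{eps}
\end{equation}
We set the remaining parameters to
\begin{equation}
s=\frac{1+\alpha}{2},\qquad g^2=\alpha(1-\alpha),\qquad \Delta=1-\alpha .
\label{design}
\end{equation}

To evaluate $D$, let $G_a$ denote $G$ for $K=\rho_a$. For $|\arg z|<\pi$, one has \cite{DLMF}
\begin{equation*}
\int_0^\infty\!\frac{\rho_\alpha(t)\,dt}{t+z}
=z^{\alpha-1}e^{z}\Big[\Gamma(1-\alpha)-\int_0^z t^{-\alpha}e^{-t}dt\Big].
\end{equation*}
Letting $z\to Ee^{-i\pi}$ with $E>0$, we obtain
\begin{align}
-G_\alpha&=\Gamma(1-\alpha)E^{\alpha-1}e^{-E}\big[e^{i\pi(1-\alpha)}-q_0(E)\big],\label{Ga}\\
q_0(E)&=\frac{1}{\Gamma(1-\alpha)}\int_0^E t^{-\alpha}e^tdt\le\frac{E^{1-\alpha}e^E}{\Gamma(2-\alpha)}.\nonumber
\end{align}
Since $\rho_{1+\alpha}(E)=E\rho_\alpha(E)/\alpha$, we also have $G_{1+\alpha}=(EG_\alpha-1)/\alpha$. Equation~(\ref{design}) then gives $g^2D=E[1-(1-\alpha)G_\alpha]$. Integrating $q_0$ by parts cancels the term linear in $E$ and leaves
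\begin{align}
g^2D&=\Gamma(2-\alpha)E^\alpha e^{-E}\big[e^{i\pi(1-\alpha)}+q(E)\big],\label{D}\\
q(E)&=\frac{1}{\Gamma(2-\alpha)}\int_0^E t^{1-\alpha}e^tdt\le\frac{E^{2-\alpha}e^E}{\Gamma(3-\alpha)}.\nonumber
\end{align}
Without $q$, the ratio $D^*/D$ would equal $e^{2\pi i\alpha}$ at every energy. The conditional phase is thus set by the exponent of the edge. For $\alpha=1/2$ this is analogous to the unitary limit of $s$-wave collisions \cite{Braaten}: our $\Delta$ makes the scattering length infinite, and our $g$ cancels the effective range.

For nonzero complex numbers $X$ and $Y$,
\begin{equation}
\Big|\frac{X^*}{X}-\frac{Y^*}{Y}\Big|=2\Big|\sin\arg\frac XY\Big|\le\frac{2|X-Y|}{|Y|}.
\label{ineq}
\end{equation}
Taking $Y=e^{i\pi(1-\alpha)}$ and $X=Y+q$ gives $|e^{i\theta}-e^{i\varphi}|\le2q$, so that $\epsilon/4\le\int wq^2dE$. Inserting the bound on $q$, we find for every $\beta>2$
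\begin{equation}
1-F\le\frac{\epsilon}{4}\le
\frac{\Gamma(5-\alpha)}{\Gamma(1+\alpha)\Gamma(3-\alpha)^2}\,
\frac{\beta^{1+\alpha}}{(\beta-2)^{5-\alpha}} .
\label{main}
\end{equation}
This is our first result. It involves no narrow-band expansion, and it tends to zero as $\beta\to\infty$. The controlled-Z gate has $s=3/4$ and $g=\Delta=\Lambda/2$, for which
\begin{equation}
1-F\le\frac{70}{3\pi}\,\frac{\beta^{3/2}}{(\beta-2)^{9/2}} .
\label{CZ}
\end{equation}
The fidelity exceeds 99\% at $\beta=12$, 99.9\% at $\beta=23$ and 99.99\% at $\beta=50$. The rms spectral width of each photon is $\sqrt{s}\,\Lambda/\beta$. For $\Lambda/2\pi=100$ MHz, the three widths are 7.2, 3.8 and 1.7 MHz.

The tuning need not be exact. An offset $\delta$ in $\Delta$ adds $-\delta E^{-\alpha}e^E/\Gamma(2-\alpha)$ to $q$. For $\alpha=1/2$, the triangle inequality then raises the bound on $\sqrt{1-F}$ by $|\delta|(8/\pi)^{1/2}\beta^{3/4}(\beta-2)^{-1/4}$. In the example with $\beta=23$, $F$ stays above 99\% for offsets up to 0.8 MHz.

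The experiment of Ref.~\cite{Hoi} used continuous coherent tones. The corresponding quantity here is the response of a weak coherent probe in the mode $f$ to one control photon. To first order in the probe amplitude, that amplitude is multiplied by $e^{i\varphi}\zeta$. The shift therefore approaches 180 degrees per control photon, while the fractional loss of amplitude is at most $\epsilon/2$.

The mechanism also works for two photons in a single network whose distinguished mode $a$ has a Kerr term $(U/2)a^{\dagger2}a^2$. In the two-photon sector, this term is $U$ times the projector on the doubly occupied state. The overlap of that state with a symmetric wave function is $\iint u(x)u(y)\psi(x,y)\,dx\,dy$. Equation~(\ref{S}) therefore holds with $D=1/U-G$, and a two-level atom is the limit $U\to\infty$ \cite{Shi}. For that atom we choose $s=\alpha/2$, so that $D=-G_\alpha$. Equations~(\ref{eps}), (\ref{Ga}) and (\ref{ineq}) give
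\begin{equation}
\epsilon\le4\!\int\! wq_0^2\,dE\le\frac{4}{\Gamma(\alpha)\Gamma(2-\alpha)}\,\frac{\beta^\alpha}{(\beta-2)^{2-\alpha}},
\label{TLS}
\end{equation}
which again tends to zero. At $\alpha=1/2$ this is a nonlinear sign gate. Two such atoms between balanced beam splitters form a controlled-Z gate \cite{Knill,Nysteen} with the same $\epsilon$.

A real transmon couples both transitions to the same port, and the Kerr model shows that the effect survives this. Give one network two bands,
\begin{equation*}
|u(x)|^2=(1-\mu)\,\sigma(x-\Omega/2)+\mu\,\sigma(x+\Omega/2),
\end{equation*}
where $\sigma(x)=sx^{s-1}$ on $(0,1)$ and zero elsewhere, $s=(1+\alpha)/2$, $\Omega>2$ and $0<\mu<1$. We send one photon into each band, with the amplitude (\ref{f}) restricted to that band. Only pairs from different bands have $0<E<2$, so the symmetrized input is still proportional to $e^{-\tau E}\chi_E$ there. Near $E=0$, $K$ equals $K_0E^\alpha$ for $E>0$ and vanishes for $E<0$. The function $G-\pi K_0(-E)^\alpha/\sin\pi\alpha$ is then bounded near $0$ and has no jump across the real axis, so it is analytic there. Tuning $1/U=G(0)$ gives $D\propto E^\alpha[e^{i\pi(1-\alpha)}+O(E^{1-\alpha})]$, and Eq.~(\ref{ineq}) gives $\epsilon=O(\tau^{2\alpha-2})$. For small $\mu$ the required $U$ is negative, as it is for a transmon.

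We now turn to finite circuits on ordinary transmission lines. Our second result is that, for each $\varphi$, there are constants $C,c>0$ with the following property. For every $M$, some circuit consisting of one atom and at most $M$ linear resonators, with real and static couplings, has a wave packet $f$ for which the error satisfies
\begin{equation}
\epsilon_M\le C\,e^{-c\sqrt M}.
\label{finite}
\end{equation}
This holds for both the ladder and the two-level atom. We prove it by approximating $u$ with a rational function, realizing that function as a circuit, and bounding the change in the gate. Below, $C$ and $c$ denote positive constants that depend only on $\alpha$. We fix $\ell$ with $1<\ell<1/(1-s)$, so that the function (\ref{u}) lies in both $L^2$ and $L^{2\ell}$.

For the first step, we cluster poles exponentially at the singularity, a classical device in approximation theory \cite{Newman,Stenger}. Continue $u$ from $x>0$ to the right half plane, and apply Cauchy's formula to the sector $|\arg z|<\pi/4$. For all real $x\ne0$, including $x<0$ where both sides vanish,
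\begin{equation}
u(x)=-\frac1\pi\,{\rm Im}\!\int_{-\infty}^{\infty}\!\Phi_t(x)\,dt,\qquad
\Phi_t(x)=\frac{z\,u(z)}{z-x},
\end{equation}
with $z=e^{t+i\pi/4}$. Let $\nu$ be $2$ or $2\ell$. The $L^\nu(dx)$ norm of $1/(z-x)$ is proportional to $|{\rm Im}\,z|^{1/\nu-1}$. In the strip $|{\rm Im}\,t|<\pi/8$, $\Phi_t$ is therefore analytic in $t$ and obeys
\begin{equation}
\|\Phi_t\|_\nu\le C|z|^{\frac1\nu-\frac{1-s}2}e^{-|z|/6}\le Ce^{-c|{\rm Re}\,t|},
\label{decay}
\end{equation}
because the exponent of $|z|$ is positive.

We use the following bound on the trapezoidal rule \cite{Trefethen}. Suppose a function is analytic for $|{\rm Im}\,t|<d$, decays uniformly there, and has $L^1$ norm at most $B$ on each horizontal line. Then the rule with step $h$ has error at most $2B/(e^{2\pi d/h}-1)$. Pairing $\Phi_t$ with unit vectors of the dual space extends this bound to the $L^\nu$ norm. By Eq.~(\ref{decay}), dropping the nodes $t=kh$ with $|k|>m$ costs at most $Ce^{-cmh}$. We take $h=m^{-1/2}$ and $z_k=e^{kh+i\pi/4}$, and let $R$ be the function
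\begin{equation}
-\frac h\pi\,{\rm Im}\sum_{k=-m}^{m}\frac{z_ku(z_k)}{z_k-x},
\end{equation}
rescaled to unit $L^2$ norm. Since $\|u\|_2=1$, the rescaling does not change the order of the error. For large $m$ we obtain
\begin{equation}
\|R-u\|_2+\|R-u\|_{2\ell}\le\eta\equiv Ce^{-c\sqrt m}\le1 .
\label{eta}
\end{equation}
On the real axis $R=W/|Q|^2$, where $Q=\prod_k(x-z_k^*)$ and $W$ is a real polynomial of degree less than $4m+2$.

The second step is a form of Foster's synthesis \cite{Foster}. Couple $n$ modes with distinct detunings $x_j$ to a line at rates $\kappa_j>0$. Their stationary amplitudes satisfy
\begin{equation*}
(x-x_j)v_j=\sqrt{\frac{\kappa_j}{2\pi}}-\frac i2\sum_{k}\sqrt{\kappa_j\kappa_k}\,v_k .
\end{equation*}
With $A=\prod_j(x-x_j)$, the solution is
\begin{equation}
v_j=\sqrt{\frac{\kappa_j}{2\pi}}\frac{A}{(x-x_j)P},\quad
P=A+\frac i2\sum_j\frac{\kappa_jA}{x-x_j},
\end{equation}
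and the reflection coefficient is $P^*/P$. By the Hermite-Biehler theorem \cite{Levin}, every monic polynomial with all its zeros in the open lower half plane is such a $P$. We choose $P=Q^2$, so that $n=4m+2$.

All modes of this network decay, so its scattering states are complete and the functions $v_j$ are orthonormal. The polynomials $A/(x-x_j)$ span the real polynomials of degree less than $n$. Hence $W/Q^2=\sum_jo_jv_j$ for a real unit vector $o$. An orthogonal change of basis makes this combination one mode of a network with real couplings, and we take it as the distinguished mode. Its response is $R\,Q^*/Q$. We give each incoming photon the amplitude $f\,Q/Q^*$, with $f$ as before. The phase factors then cancel in Eq.~(\ref{S}), and we may compute the error with the response $R$ and the photon $f$. Since the atom supplies one mode, the ladder gate uses $8m+3$ resonators and the two-level gate uses $4m+1$.

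For the third step, we label the quantities of the finite circuit with a subscript $R$. At each $E>0$, Eq.~(\ref{theta}) implies
\begin{align*}
(S_R-e^{i\varphi})\chi={}&(S_R-e^{i\theta_R})(\chi-\chi_R)\\
&+(e^{i\theta_R}-e^{i\theta})\chi+(e^{i\theta}-e^{i\varphi})\chi .
\end{align*}
We multiply by $\beta^se^{-\tau E}$ and take the norm over $x$ and $E$. Using $\|u\otimes u-R\otimes R\|_2\le2\eta$, we find
\begin{equation}
\sqrt{\epsilon_M}\le4\beta^s\eta+\sqrt{J}+\sqrt\epsilon,
\label{triangle}
\end{equation}
where $J=\int w\,|e^{i\theta_R}-e^{i\theta}|^2dE$. Now $D_R-D=G-G_R$ and $|D|\ge\pi K$. We bound one factor of $|e^{i\theta_R}-e^{i\theta}|$ by 2 and the other by Eq.~(\ref{ineq}). The factor $K$ in $w$ cancels, and for $\beta\ge3$ H\"older's inequality gives
\begin{equation*}
J\le\frac{4\beta^{2s}}{\pi}\!\int_0^\infty\! e^{-2\tau E}|G_R-G|\,dE\le\frac{4\beta^{2s}}{\pi}\|G_R-G\|_\ell .
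\end{equation*}
The Hilbert transform is bounded on $L^\ell$ for $1<\ell<\infty$ \cite{Riesz}, so $\|G_R-G\|_\ell\le C\|K_R-K\|_\ell$. Moreover, $K_R-K=(R^2-u^2)*(R^2+u^2)$, and the second factor has $L^1$ norm 2. The inequalities of Young and H\"older give
\begin{equation*}
\|K_R-K\|_\ell\le2\|R-u\|_{2\ell}\|R+u\|_{2\ell}\le C\eta .
\end{equation*}
Both Eq.~(\ref{main}) and Eq.~(\ref{TLS}) imply $\epsilon\le C\beta^{2\alpha-2}$ for $\beta\ge3$. Equation~(\ref{triangle}) thus becomes $\epsilon_M\le C(\beta^2\eta+\beta^{2\alpha-2})$. Choosing $\beta=3\eta^{-1/4}$ yields $\epsilon_M\le C\eta^{(1-\alpha)/2}$. With Eq.~(\ref{eta}) and the largest $m$ allowed by $M$, this proves Eq.~(\ref{finite}) for large $M$. Small $M$ are covered by enlarging $C$, since $\epsilon_M\le4$.

The saving is in the number of components, and it has a price in time. The photons must have a prescribed shape whose intensity, apart from the chirp $Q/Q^*$, is proportional to $(t^2+\beta^2/4)^{-(1+s)/2}$. The time window and the spread of the filter poles therefore grow as powers of the inverse target error, and internal loss will eventually limit a real device. Each photon leaves with amplitude $f\,Q^*/Q$, the time reverse of its input, whether or not the other is present. Cascaded gates thus need a linear dispersion compensator, which is not counted in $M$. We have not optimized the constants in Eq.~(\ref{finite}) or shown that $\sqrt M$ is the best exponent. At the 99\% level, the small network of Ref.~\cite{Tian} is more economical than anything our estimate guarantees.

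In conclusion, one artificial atom in a passive linear environment can produce any cross Kerr phase between two single photons of the same shape, with no floor on the gate error. The photons are matched exactly to the one state that scatters at each total energy, and a power-law band edge makes the phase of that state independent of energy near the edge. The error can be reduced faster than any power of the circuit size by adding linear resonators alone.

\end{document}
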